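\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\newcommand\id{\mathrm{id}}
\newcommand\tp{^{\mathsf{T}}}
\newcommand\sem[1]{\llbracket #1 \rrbracket}
\newcommand\fac[1]{\langle #1 \rangle}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle #1|}
\newcommand\rbit{R\mathbf{bit}}

\title{Products of binomials \\ and the completeness of the ZW calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hadzihasanovic proved that, for every commutative ring $R$, the $R$-labelled ZW calculus presents the PROP of linear maps between tensor powers of $R \oplus R$. We give a short, self-contained proof of this theorem.

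Reading states as polynomials in variables of square zero, we see white spiders as binomials, and every diagram as a coefficient of a product of binomials. Equality of such products is settled by a unique factorisation. Equality of their coefficients reduces to it through one substitution, $t \mapsto t(1+y)$. The argument uses only part of the axioms, so it also shows that the others, including all the Reidemeister and sliding rules for the crossing, follow from that part.
\end{abstract}

\section*{Preface}

The ZW calculus is an equational theory of string diagrams built on the GHZ and W states, following a proposal of Coecke and Kissinger \cite{ck}. Hadzihasanovic proved it complete over the integers in \cite{h15}, and over any commutative ring in \cite[Section 5.2]{h17}; see also \cite{hnw}. The first complete ZX calculi for universal sets of gates were obtained by translation from it \cite{jpv,nw}.

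That proof is a normalisation procedure. It generalises the axioms to spiders of any arity, then shows how to normalise a negated output, a trace, a product with zero, a tensor product of two normal forms, and each of the generators. The hardest step is the tensor product, where an $n$-by-$m$ bialgebra rule creates a tangle of crossings that has to be undone. The later direct proofs that we know of, for related calculi, keep the same plan of normalising generators, tensor products and traces. They include Wang's for an algebraic ZX calculus over rings \cite{wang}, that of Po\'or et al.\ for the ZXW calculus \cite{zxw}, and that of de Visme and Vilmart for their minimal ZW calculi \cite{dvv}.

Here we follow a different plan. A normal form writes a polynomial as a sum of monomials, yet the operation that comes for free with diagrams is the \emph{product} of polynomials. If we work with products, there is nothing to multiply out when two diagrams are put side by side, and all traces can be postponed to the end. A single lemma then deals with them.

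\medskip
\noindent\emph{In this paper:}
\begin{itemize}
\item[$\triangleright$] We list the axioms that we need, and reduce the generators to a set whose only effect is the extraction of a coefficient. --- \emph{Section \ref{sec:calculus}}
\item[$\triangleright$] We show that products of binomials are determined by their interpretation, and that they are stable under a few operations, among them $t \mapsto t(1+y)$. --- \emph{Section \ref{sec:binomials}}
\item[$\triangleright$] We use this substitution to discard the part of a polynomial that does not contribute to a given coefficient, and deduce the theorem. --- \emph{Section \ref{sec:coefficients}}
\end{itemize}
We assume the usual graphical calculus of symmetric monoidal and compact closed categories \cite{kl}, and no result about the ZW calculus.

\section{The calculus and its generators} \label{sec:calculus}

Fix a commutative ring $R$. Let $\rbit$ be the PROP whose morphisms $[k] \to [n]$ are the $R$-linear maps $(R \oplus R)^{\otimes k} \to (R \oplus R)^{\otimes n}$, and write $\ket{0}, \ket{1}$ for the basis of $R \oplus R$. The generators of the calculus, and their interpretations in $\rbit$, are
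\begin{align*}
\eta &\mapsto \ket{00} + \ket{11}, & w_2 &\mapsto \ket{01} + \ket{10}, \\
\varepsilon &\mapsto \bra{00} + \bra{11}, & w_3 &\mapsto \ket{001} + \ket{010} + \ket{100}, \\
x &\mapsto \textstyle\sum_{a,b} (-1)^{ab}\ket{ba}\bra{ab}, & z_3 &\mapsto \ket{000} + \ket{111},
\end{align*}
together with a label $\lambda_r \mapsto \ket{0}\bra{0} + r\ket{1}\bra{1}$ for each $r \in R$. The generator $x$ is the \emph{crossing}, to be distinguished from the swap $s$ of the PROP.

\begin{itemize}
\item[] \textbf{Notation.} Composition is written from right to left. We write $\id_n$ for the identity on $n$ wires, so $\id_0$ is the empty diagram, and $\id := \id_1$. A \emph{state} is a morphism with no inputs, and an \emph{effect} one with no outputs. The \emph{transpose} $f\tp$ is $f$ rotated by a half turn using $\eta$ and $\varepsilon$; transposition reverses the order of both composites and tensor products. For a state $P: [0] \to [1+n]$, we let
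\[ P^\flat := (\varepsilon \otimes \id_n)(\id \otimes P): [1] \to [n] \]
be the result of bending its first output into an input.
\end{itemize}

The axioms refer to the following composites, the last of which is a wire that crosses itself:
\begin{gather*}
\neg := w_2^\flat, \qquad w := w_3^\flat \neg, \qquad m := w\tp, \qquad u := m\eta, \qquad c := z_3^\flat, \qquad p := (\varepsilon c)\tp, \\
i := (\id \otimes \varepsilon)(x \otimes \id)(\id \otimes \eta).
\end{gather*}
For $f, g: [1] \to [1]$, we write $f \star g := m(f \otimes g)w$ for their convolution.

\begin{dfn} \label{dfn:zw}
The \emph{$R$-labelled ZW calculus} $ZW_R$ is the PROP presented by these generators and the axioms of \cite[Section 5.1]{h17}. Of those axioms, we use only the following.
\begin{enumerate}[label=(A\arabic*)]
\item \label{a:sym} The pair $\eta, \varepsilon$ is a self-duality, invariant under the swap. The states $w_2, w_3, z_3$ are invariant under permutations of their outputs, and $\neg\neg = \id$.
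\item \label{a:mon} Both $(w, u\tp)$ and $(c, p\tp)$ are cocommutative comonoids. By transposition, $(m,u)$ is a commutative monoid.
\item \label{a:hopf} The Hopf algebra equations hold, with the crossing as braiding:
\[ wm = (m \otimes m)(\id \otimes x \otimes \id)(w \otimes w), \quad wu = u \otimes u, \quad u\tp u = \id_0, \quad i \star \id = uu\tp. \]
\item \label{a:copy} The copy operation $c$ satisfies
\[ cm = (m \otimes m)(\id \otimes s \otimes \id)(c \otimes c), \qquad mc = uu\tp, \qquad c\neg = (\neg \otimes \neg)c. \]
\item \label{a:unx} A crossing between two copies attached to the same $w$ is a swap:
\[ (\id \otimes x \otimes \id)(c \otimes c)w = (\id \otimes s \otimes \id)(c \otimes c)w. \]
\item \label{a:ring} For all $r, r' \in R$,
\begin{gather*}
\lambda_1 = \id, \qquad \lambda_r\lambda_{r'} = \lambda_{rr'}, \qquad \lambda_r \star \lambda_{r'} = \lambda_{r+r'}, \\
w\lambda_r = (\lambda_r \otimes \lambda_r)w, \qquad u\tp\lambda_r = u\tp, \qquad c\lambda_r = (\lambda_r \otimes \id)c.
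\end{gather*}
\end{enumerate}
\end{dfn}

The axioms are drawn as pictures in \cite{h17}; we have written them as terms, following the way in which they are described and used there. In particular, \ref{a:copy} consists of the rules called $nat^m_c$, $loop$ and $nat^n_c$, and \ref{a:unx} is $unx$. Routine matrix calculations show that all the axioms hold in $\rbit$, so the interpretation is a map of PROPs
\[ zw_R: ZW_R \to \rbit, \qquad f \mapsto \sem{f}. \]
Our goal is to show that it is an isomorphism. Equations between diagrams are always meant in $ZW_R$.

It helps to think of $(R \oplus R)^{\otimes n}$ as the commutative algebra
\[ \Lambda_n := R[y_1, \ldots, y_n]/(y_1^2, \ldots, y_n^2), \]
where $\ket{b_1 \ldots b_n}$ is the monomial $y_1^{b_1} \cdots y_n^{b_n}$. Then $\sem{u} = 1$ and $\sem{p} = 1 + y$, while $m$, $c$ and $\lambda_r$ are interpreted as the substitutions $y_1, y_2 \mapsto y$, then $y \mapsto y_1y_2$, and $y \mapsto ry$. The effect
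\[ \partial := u\tp\neg \]
is interpreted as $\bra{1}$, which extracts the coefficient of $y$. Since $w_2$ is symmetric, we have $\neg\tp = \neg$ and $\partial\tp = \neg u$.

\begin{lem} \label{lem:basic}
The following equations hold:
\begin{enumerate}[label=(\alph*)]
\item $cp = \eta$ and $\lambda_r\tp = \lambda_r$;
\item $cu = u \otimes u$ and $u\tp p = \id_0$;
\item $\neg p = p$ and $\partial p = \id_0$;
\item $w\partial\tp = w_2$ and $(\partial \otimes \id)c = \partial\tp\partial$;
\item $\lambda_0 = uu\tp$ and $\lambda_{-1} = i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z$ be $w_3$ or $z_3$, and let $e: [1] \to [0]$. Exchanging the first two legs of $Z$ gives
\begin{equation} \label{eq:legs}
(Z^\flat e\tp)^\flat = (e \otimes \id)Z^\flat.
\end{equation}

$(a)$ With $Z = z_3$ and $e = p\tp$, this says $(cp)^\flat = \id$, that is, $cp = \eta$. By \ref{a:ring} and cocommutativity, $(\lambda_r \otimes \id)\eta = c\lambda_r p = (\id \otimes \lambda_r)\eta$, so $\lambda_r$ is its own transpose.

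$(b)$ The state $(c \otimes c)\eta = (c \otimes c)cp$ is invariant under permutations, by \ref{a:mon}. Hence \ref{a:copy} and $u\tp u = \id_0$ give
\[ cu = cm\eta = (mc \otimes mc)\eta = (uu\tp \otimes uu\tp)\eta = u \otimes u. \]
Applying $u\tp \otimes p\tp$ to both ends gives $\id_0 = p\tp u$, and we transpose.

$(c)$ By \ref{a:copy}, $\neg$ is an automorphism of $c$, so it preserves the unique counit $p\tp$. Thus $\neg p = p$, and $\partial p = u\tp p = \id_0$.

$(d)$ With $Z = w_3$ and $e = u\tp$, equation (\ref{eq:legs}) says $(w \neg u)^\flat = (u\tp \otimes \id)w\neg = \neg = w_2^\flat$. With $Z = z_3$ and $e = \partial$, it says $(\partial \otimes \id)c = (c\neg u)^\flat$, and $c \neg u = \partial\tp \otimes \partial\tp$ by \ref{a:copy} and $(b)$.

$(e)$ Convolution is associative and commutative with unit $uu\tp$, and $\lambda_1 = \id$ has the inverse $i$. Cancelling $\lambda_1$ in $\lambda_0 \star \lambda_1 = \lambda_1$ gives $\lambda_0 = uu\tp$. Then $\lambda_{-1}$ is also an inverse of $\lambda_1$, so it equals $i$.
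\end{proof}

\begin{prop} \label{prop:generators}
As a PROP, $ZW_R$ is generated by $p$, $m$, $c$, the $\lambda_r$, and $\partial$. Moreover, $x\tp = x$.
\end{prop}
\begin{proof}
The sub-PROP that they generate contains, in turn,
\[ \eta = cp, \qquad w_2\tp = \partial m, \qquad \neg = (w_2\tp \otimes \id)(\id \otimes \eta), \qquad \varepsilon = w_2\tp(\neg \otimes \id). \]
It is therefore closed under the bending of wires. So it contains $w_2$, $z_3$ and $w$, and also $w_3$, because $w_3^\flat = w\neg$. For the crossing, write $m^{(3)} := m(m \otimes \id)$ and $w^{(3)} := (w \otimes \id)w$. Expanding $wm$ by \ref{a:hopf} and reassociating, we find
\begin{align*}
(m \otimes m)(i \otimes wm \otimes i)(w \otimes w) &= (m^{(3)} \otimes m^{(3)})(i \otimes \id \otimes x \otimes \id \otimes i)(w^{(3)} \otimes w^{(3)}) \\
&= (m \otimes m)\big((i \star \id) \otimes x \otimes (\id \star i)\big)(w \otimes w) = x,
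\end{align*}
where the last step uses $i \star \id = \id \star i = uu\tp$ and the unit and counit laws. Since $i = \lambda_{-1}$, the first expression lies in the sub-PROP, and is its own transpose.
\end{proof}

\begin{remark}
Solving the bialgebra equation for the braiding is an idea of Schauenburg \cite{schauenburg}. The crossing is also treated as a composite of black nodes and labels in \cite{cmpv}.
\end{remark}

\section{From binomials to factored states} \label{sec:binomials}

Each object $[n]$ is a tensor power of the commutative monoid $(m,u)$, so it is a commutative monoid, with unit $u^{\otimes n}$ and a multiplication $M_n: [2n] \to [n]$ that applies $m$ to wires $j$ and $n+j$, for each $j$. The states on $n$ wires then form a commutative monoid under
\[ P * Q := M_n(P \otimes Q), \]
and $\sem{P * Q} = \sem{P}\sem{Q}$ in $\Lambda_n$. Bending the first output of a product turns its $m$ into a $w$, so for states on $1+n$ wires,
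\begin{equation} \label{eq:bend}
(P * Q)^\flat = M_n(P^\flat \otimes Q^\flat)w.
\end{equation}

\begin{itemize}
\item[] \textbf{Terminology.} A morphism $f: [k] \to [n]$ is a \emph{homomorphism} if $fM_k = M_n(f \otimes f)$ and $fu^{\otimes k} = u^{\otimes n}$. To \emph{apply} $f$ to a state is to compose the state with some $\id_a \otimes f \otimes \id_b$.
\end{itemize}

Homomorphisms preserve products of states, and are closed under composition and tensor product. They include $s$, $u$ and $m$, as for any commutative monoid. They include $c$, by \ref{a:copy} and Lemma \ref{lem:basic}$(b)$, and the $\lambda_r$, by the transpose of \ref{a:ring}.

\begin{dfn}
Let $c^{(k)}: [1] \to [k]$ be the iterated copy operation, with $c^{(1)} = \id$. For a \emph{non-empty} set $S \subseteq \{1, \ldots, n\}$, let $\gamma_S: [1] \to [n]$ be the homomorphism that sends the outputs of $c^{(|S|)}$ to the wires in $S$, and places $u$ on each of the others. A \emph{binomial} with support $S$ is a state
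\[ b_S(r) := \gamma_S\lambda_r p, \qquad r \in R. \]
A state is \emph{factored} if it is equal to a finite, possibly empty, product of binomials.
\end{dfn}

In pictures, $b_S(r)$ is a white spider labelled $r$, with one leg on each wire of $S$. Its interpretation is $1 + ry^S$, where $y^S := \prod_{j \in S} y_j$. For example, $p$ and $\eta$ are binomials.

\begin{prop}[Unique factorisation] \label{prop:unique}
For each $F \in \Lambda_n$ with constant term $1$, there is exactly one factored state with interpretation $F$.
\end{prop}
\begin{proof}
First, we show that
\begin{equation} \label{eq:merge}
b_S(r) * b_S(r') = b_S(r+r'), \qquad b_S(0) = u^{\otimes n}.
\end{equation}
As $\gamma_S$ is a homomorphism, we may take $n = 1$. We have $(c\lambda_r p)^\flat = \lambda_r$, and $c$ is a homomorphism, so by (\ref{eq:bend})
\[ \big(c(\lambda_r p * \lambda_{r'}p)\big)^\flat = \lambda_r \star \lambda_{r'} = \lambda_{r+r'} = (c\lambda_{r+r'}p)^\flat. \]
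Bending is invertible, and $c$ is cancelled by its counit, which gives the first equation. The second is $\lambda_0 p = uu\tp p = u$.

By (\ref{eq:merge}), any factored state is a product with exactly one factor $b_S(r_S)$ for each non-empty $S$. The coefficient of $y^S$ in its interpretation is $r_S$, plus a polynomial in the $r_{S'}$ with $S' \subsetneq S$. By induction on $|S|$, exactly one family $(r_S)$ gives the coefficients of $F$.
\end{proof}

We write $\fac{F}$ for this factored state.

\begin{remark}
Over $\mathbb{C}$, the sum $\sum_S r_Sy^S$ is the logarithm of $F$, which Mandilara, Akulin, Smilga and Viola call the nilpotential of the state, and use to describe entanglement \cite{masv}. The algebra $\Lambda_n$ appears diagrammatically in the work of Agnew, Yeh and Yeung on controlled states \cite{ayy}, with an additive normal form. Factored states can also be seen as commutative, hypergraph analogues of the W-graph-states of \cite{cmpv}.
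\end{remark}

The operation $w$, which sends $y$ to $y_1 + y_2$, is not a homomorphism in general, because $(y_1+y_2)^2 = 2y_1y_2$. On the other hand, $(t + ty)^2 = 0$, so there is no such obstacle to sending $t$ to $t + ty$.

\begin{cons}
Let $h := (m \otimes \id)(\id \otimes c): [2] \to [2]$, which is a homomorphism, and define
\[ \tau := hw: [1] \to [2]. \]
If $t$ is the variable of the input, and $t, y$ are those of the outputs, then $\sem{\tau}$ sends $1$ to $1$ and $t$ to $t(1+y)$. We also need the factored state $K := (p \otimes u) * \eta$. By (\ref{eq:bend}),
\[ K^\flat = m(up\tp \otimes \id)w = (p\tp \otimes \id)w; \]
this is the ``triangle'' of \cite{jpv}.
\end{cons}

\begin{lem} \label{lem:tau}
The operation $\tau$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item $\tau = (\id \otimes K^\flat)c$;
\item $(\partial \otimes \id)\tau = p\,\partial$;
\item $\tau$ is a homomorphism.
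\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ Since $\eta = cp$, coassociativity gives $(c \otimes \id)\eta = (\id \otimes c)\eta = z_3$. Apply the homomorphism $c \otimes \id$ to both sides of $(p \otimes u) * \eta = (\id \otimes K^\flat)\eta$, to obtain
\[ (\eta \otimes u) * z_3 = (\id_2 \otimes K^\flat)z_3. \]
Now bend the first output. By (\ref{eq:bend}), the left-hand side becomes $M_2(\id \otimes u \otimes c)w = hw$, while the right-hand side becomes $(\id \otimes K^\flat)c$.

$(b)$ By $(a)$ and Lemma \ref{lem:basic}, we have $(\partial \otimes \id)\tau = K^\flat\partial\tp\partial$, and $K^\flat\partial\tp = (p\tp \otimes \id)w_2 = \neg p = p$.

$(c)$ Since $x\tp = x$, the transpose of \ref{a:unx} is
\[ m(c\tp \otimes c\tp)(\id \otimes x \otimes \id) = m(c\tp \otimes c\tp)(\id \otimes s \otimes \id). \]
Plug $p$ into the first input, and bend the last input into an output. The first $c\tp$ becomes $\id$ and the second becomes $c$, so we are left with
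\begin{equation} \label{eq:hx}
hx = hs.
\end{equation}
Next, expand $cm$ by \ref{a:copy} and reassociate. With $m^{(4)} := m(m^{(3)} \otimes \id)$, we find
\[ h(m \otimes m) = (m^{(4)} \otimes m)(\id_3 \otimes s \otimes \id)(\id_2 \otimes c \otimes c) = g(\id \otimes h \otimes \id), \]
where $g := (m^{(3)} \otimes m)(\id_2 \otimes s \otimes \id)(\id_3 \otimes c)$. By (\ref{eq:hx}), then, a crossing on the two middle inputs of $h(m \otimes m)$ can be replaced with a swap. Using \ref{a:hopf} and the fact that $h$ is a homomorphism,
\[ \tau m = h(m \otimes m)(\id \otimes x \otimes \id)(w \otimes w) = hM_2(w \otimes w) = M_2(\tau \otimes \tau), \]
and $\tau u = h(u \otimes u) = u \otimes u$.
\end{proof}

\begin{remark}
Part $(c)$ is a bialgebra law for $m$ and $w$, in a context where the crossing is not needed. Laws of this kind are taken as axioms in \cite{zxw,dvv}.
\end{remark}

\begin{prop} \label{prop:closure}
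Applying any of $s$, $u$, $c$, $\lambda_r$, $m$, $\tau$, $p$ to a factored state gives a factored state.
\end{prop}
\begin{proof}
Applying $p$ is the same as applying $u$, then multiplying by a binomial supported on the new wire. All the other operations are homomorphisms, so it is enough to apply them to a single binomial $b_S(r')$.

For $s$ and $u$, the result is a binomial. So is the result of $c$, $\lambda_r$ or $\tau$ on a wire outside $S$, as they preserve units, and of $m$ with an input outside $S$, by the unit law. In the remaining cases, we may permute the wires and ignore those outside $S$, so that the operation acts on the last wires of $c^{(k)}\lambda_{r'}p$, with $k \geq 1$.
\begin{itemize}
\item The operation $c$ gives $c^{(k+1)}\lambda_{r'}p$, and $\lambda_r$ gives $c^{(k)}\lambda_{rr'}p$ by \ref{a:ring}.
\item For $m$, we have $k \geq 2$ and $c^{(k)} = (\id_{k-2} \otimes c)c^{(k-1)}$. Since $mc = uu\tp = \lambda_0$, the result is $c^{(k-1)}\lambda_0p$.
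\item For $\tau$, by Lemma \ref{lem:tau}$(a)$, the result is
\[ (\id_k \otimes K^\flat)c^{(k+1)}\lambda_{r'}p = (c^{(k)}\lambda_{r'} \otimes K^\flat)\eta = (c^{(k)}\lambda_{r'} \otimes \id)K. \]
This comes from the factored state $K$ by applications of $\lambda_{r'}$ and $c$, which we have already treated. \qedhere
\end{itemize}
\end{proof}

\section{Coefficients and completeness} \label{sec:coefficients}

Of the generators in Proposition \ref{prop:generators}, only $\partial$ is missing from Proposition \ref{prop:closure}. For a state $P$ on $k+n$ wires, let
\[ \partial^kP := (\partial^{\otimes k} \otimes \id_n)P, \qquad \partial P := \partial^1 P. \]
We call $t_1, \ldots, t_k$ the variables of the first $k$ wires, or just $t$ when $k = 1$, so that $\sem{\partial^kP} \in \Lambda_n$ is the coefficient of $t_1 \cdots t_k$ in $\sem{P}$.

\begin{lem} \label{lem:postpone}
Let $D$ be a state. For every large enough $k$, there is a factored state $P$ such that $D = \partial^kP$.
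\end{lem}
\begin{proof}
By Proposition \ref{prop:generators}, $D$ is obtained from the empty diagram, which is factored, by successive applications of $s$, $p$, $m$, $c$, $\lambda_r$ and $\partial$. Whenever $\partial$ is to be applied to a wire, swap that wire to the far left instead, and leave it there. The resulting state $P$ is factored by Proposition \ref{prop:closure}. By naturality of the swap, $D = \partial^kP$, where $k$ is the number of wires set aside. Finally, we can always increase $k$, because $\partial p = \id_0$ implies $\partial^kP = \partial^{k+1}(p \otimes P)$.
\end{proof}

What remains is to show, within the calculus, that $\partial$ ignores the terms that do not contain $t$. The idea is that multiplying the coefficient of $t$ by $1 + ry^S$ can be achieved by the substitution $t \mapsto t(1 + ry^S)$, which leaves the other terms alone.

\begin{lem}[Discarding] \label{lem:discard}
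Let $F, G \in \Lambda_n$, where $F$ has constant term $1$. Then
\[ \partial\fac{F + tG} = \partial\fac{1 + tG}. \]
\end{lem}
\begin{proof}
Call a factored state on $1+n$ wires \emph{reduced} if its interpretation becomes $1$ when we set $t = 0$. We claim that, if $Q$ is reduced and $B = b_S(r)$ is a binomial on $n$ wires, then $B * \partial Q = \partial Q'$ for some reduced $Q'$. Let
\[ \beta := M_n(\gamma_S\lambda_r \otimes \id_n): [1+n] \to [n], \qquad Q' := (\id \otimes \beta)(\tau \otimes \id_n)Q. \]
The state $Q'$ is factored, by Proposition \ref{prop:closure}. Its interpretation is obtained from $\sem{Q}$ by the substitution $t \mapsto t(1 + ry^S)$, so it is reduced. By Lemma \ref{lem:tau}$(b)$,
\[ \partial Q' = \beta(p \otimes \partial Q) = B * \partial Q, \]
which proves the claim.

Now, write $\fac{F + tG}$ as a product of binomials. Those whose support contains the first wire multiply to a reduced state $Q$. The others have the form $u \otimes B_1, \ldots, u \otimes B_l$, for binomials $B_j$ on $n$ wires. By the unit law on the first wire,
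\[ \partial\fac{F + tG} = B_1 * \cdots * B_l * \partial Q. \]
Using the claim $l$ times, we find that this equals $\partial Q''$ for a reduced $Q''$. Interpreting both sides shows that the coefficient of $t$ in $\sem{Q''}$ is $G$. Hence $\sem{Q''} = 1 + tG$, and $Q'' = \fac{1 + tG}$ by Proposition \ref{prop:unique}.
\end{proof}

\begin{thm}[Completeness] \label{thm:main}
For every commutative ring $R$, the interpretation $zw_R$ is an isomorphism of PROPs between $ZW_R$ and $\rbit$.
\end{thm}
\begin{proof}
Bending wires gives bijections between morphisms and states in both PROPs, compatibly with $zw_R$, so we only need to consider states. Every $G \in \Lambda_n$ is the interpretation of $\partial\fac{1 + tG}$, so $zw_R$ is surjective.

For injectivity, let $D$ be a state, and write $D = \partial^k\fac{F_0}$ with $k \geq 1$, by Lemma \ref{lem:postpone}. For $j = 1, \ldots, k$, let $F_j := 1 + t_jG_j$, where $G_j$ is the coefficient of $t_j$ in $F_{j-1}$. Factored states are closed under permutations, so Lemma \ref{lem:discard} holds for the $j$-th wire as well as the first, and gives $\partial^k\fac{F_{j-1}} = \partial^k\fac{F_j}$. The step from $F_{j-1}$ to $F_j$ deletes the non-constant terms that do not contain $t_j$. Therefore $F_k = 1 + t_1 \cdots t_k\sem{D}$, and
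\[ D = \partial^k\fac{1 + t_1 \cdots t_k\sem{D}} \]
for every large enough $k$. Given two states with the same interpretation, choose a $k$ that is large enough for both: they are equal.
\end{proof}

\begin{exm}
Consider the circle $\varepsilon\eta$ and the scalar $\partial\lambda_2p$, both interpreted as $2$. Expanding $\varepsilon$ as in Proposition \ref{prop:generators}, the first is $\partial^2(\eta * \eta) = \partial^2\fac{1 + 2t_1t_2}$. After we add one wire, two uses of Lemma \ref{lem:discard} bring the second to the same form:
\[ \partial\lambda_2p = \partial^2\fac{(1+t_1)(1+2t_2)} = \partial^2\fac{1 + t_1 + 2t_1t_2} = \partial^2\fac{1 + 2t_1t_2}. \]
\end{exm}

\begin{remark}
The normal form of \cite{h17} is recovered as a consequence. If $\sem{D} = \sum_S a_Sy^S$, where $S$ may now be empty, then $D = \partial\fac{1 + t\sem{D}}$ by the theorem, and $1 + t\sem{D} = \prod_S(1 + a_Sty^S)$. This is a diagram with one white spider for each term of $\sem{D}$, all attached to the single black spider formed by $\partial$ and the multiplications on the wire $t$.
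\end{remark}

\begin{cor}
The axioms \ref{a:sym}--\ref{a:ring} alone present $\rbit$. In particular, they imply the Reidemeister and framing rules, and the rules for sliding generators through a crossing.
\end{cor}
\begin{proof}
No other axiom was used, so the proof of Theorem \ref{thm:main} applies to the PROP that they present.
\end{proof}

Note that our list includes the antipode equation $i \star \id = uu\tp$. This is one of the axioms in \cite{h17}, where it is also shown to follow from the others; we do not claim that it can be dropped from the shorter list.

\section*{Conclusion}

Completeness comes down to three facts: every state is a coefficient of a product of binomials, such products are determined by their interpretation, and the substitution $t \mapsto t(1+y)$ is available in the calculus. No tensor product or trace of normal forms has to be computed. The bialgebra equation with the crossing is used twice, both times in its binary form, and the rule that removes a crossing is used once.

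Two questions are left open.
\begin{enumerate}
\item \emph{Qudits.} Truncated polynomial algebras in higher degree also have unique factorisations, but equation (\ref{eq:merge}) relies on the variables having square zero. We do not know whether a replacement for it would shorten the proofs of \cite{zxw,dvv} in the same way.
\item \emph{Semirings.} Both unique factorisation and the formula for the crossing use additive inverses, so a calculus over a semiring, such as that of \cite{wang}, would need a further idea.
\end{enumerate}

\end{document}
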